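\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\So}{\mathcal{S}_{\omega}}
\newcommand{\I}{\mathcal{I}_{\omega}}
\newcommand{\J}{\mathcal{J}_{\omega}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\BA}{\mathcal{BA}}
\newcommand{\eps}{\varepsilon}
\title{Ground states and threshold solutions for the 3D focusing
cubic-quintic NLS: all frequencies and nonradial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the focusing cubic-quintic Schr\"odinger equation on $\R^3$
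has a positive standing wave of frequency $\omega>0$ if and only if
$\omega<3\pi^2/64$. It is unique and nondegenerate, and its mass decreases
from $\infty$ to $0$ as $\omega$ increases. We then classify the solutions
with the mass and energy of a ground state, at every frequency and without
symmetry. Hamano, Kikuchi and Watanabe had done this for radial solutions
at small frequencies. For nonradial data of infinite variance, our blowup
alternative includes concentration in infinite time.
\end{abstract}

\section{Introduction}
We study the equation
\begin{equation}\label{nls}
i\partial_t\psi+\Delta\psi+|\psi|^2\psi+|\psi|^4\psi=0
\qquad\text{in }\R\times\R^3 .
\end{equation}
Each $\psi_0\in H^1(\R^3)$ generates a solution on a maximal interval
$(-T^-_{\max},T^+_{\max})$, which conserves
\[
\M(u)=\tfrac12\|u\|_2^2,\qquad
\E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac14\|u\|_4^4-\tfrac16\|u\|_6^6 .
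\]
If $\psi\in L^{10}([0,T^+_{\max})\times\R^3)$, then $T^+_{\max}=\infty$ and
$\psi$ scatters forward, that is, $e^{-it\Delta}\psi(t)$ converges in $H^1$
as $t\to\infty$ (see \cite{TVZ,KOPV}). The virial functional is
\[
\K(u)=\|\nabla u\|_2^2-\tfrac34\|u\|_4^4-\|u\|_6^6 .
\]
Standing waves $e^{i\omega t}Q$ with $\omega>0$ correspond to $H^1$ solutions of
\begin{equation}\label{sp}
-\Delta Q+\omega Q-|Q|^2Q-|Q|^4Q=0 .
\end{equation}
Put $\So=\E+\omega\M$ and
$m_\omega=\inf\{\So(u):u\in H^1\setminus\{0\},\ \K(u)=0\}$.
Minimizers solve \eqref{sp} and are called \emph{ground states}. By
\cite{AIKN,WW}, they exist below some frequency $\omega_c$ and do not exist
above it. Those results do not give the value of $\omega_c$, and the case
$\omega=\omega_c$ is recorded as open in \cite{HKW}. Uniqueness,
nondegeneracy and monotonicity of the mass were proved for small $\omega$ in
\cite{AIKN2021}. Uniqueness can fail for double powers in $\R^3$
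\cite{DPG}, and the recent uniqueness theorem of Song and Zou \cite{SoZo}
requires subcritical powers.

We next recall what is known about the dynamics. For the quintic equation
the threshold is set by
\[
W(x)=(1+|x|^2/3)^{-1/2},\qquad E_W:=\tfrac13\|\nabla W\|_2^2=\tfrac13\|W\|_6^6 .
\]
Kenig and Merle \cite{KM} proved scattering below it for radial data. In
three dimensions the radial assumption was recently removed by Su and Zhao
\cite{SZ}; see also Chung and Han \cite{CH}. The study of solutions at the
threshold began with Duyckaerts and Merle \cite{DM}; see \cite{DR} for the
cubic equation, \cite{CW} for nonradial quintic solutions, and
\cite{AM,AMZ} for cubic and quintic terms of opposite signs. For
\eqref{nls}, Hamano, Kikuchi and Watanabe \cite{HKW} classified the
\emph{radial} threshold solutions for \emph{sufficiently small} $\omega$.

Our first result describes all positive solutions of \eqref{sp}.

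\begin{theorem}\label{main-gs}
Let $\omega_c=3\pi^2/64$.
\begin{enumerate}
\item[(i)] For $\omega\ge\omega_c$ there is no positive $H^1$ solution of
\eqref{sp} and no ground state.
\item[(ii)] For $0<\omega<\omega_c$ there is, up to translation, exactly one
positive $H^1$ solution. Taking it radial and calling it $Q_\omega$, the set of ground states is
$\Orb=\{e^{i\theta}Q_\omega(\cdot-y):\theta\in\R,\ y\in\R^3\}$, and $m_\omega<E_W$.
\item[(iii)] The operator $L_+=-\Delta+\omega-3Q_\omega^2-5Q_\omega^4$ has
Morse index one, and its kernel is spanned by the $\partial_{x_j}Q_\omega$.
\item[(iv)] The map $\omega\mapsto\M(Q_\omega)$ has negative derivative and
sends $(0,\omega_c)$ onto $(0,\infty)$.
\end{enumerate}
\end{theorem}

Thus every mass is the mass of exactly one $Q_\omega$. We use the threshold
sets of \cite{HKW}, now without radial symmetry:
\[
\BA_\omega=\{u\in H^1(\R^3):\So(u)=m_\omega,\ \M(u)=\M(Q_\omega)\}.
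\]
The subsets on which $\K$ is positive, negative and zero are
$\BA_{\omega,+}$, $\BA_{\omega,-}$ and $\BA_{\omega,0}$.

\begin{theorem}\label{main-sp}
For every $\omega\in(0,\omega_c)$ there are radial solutions
$Q_\omega^\pm$ of \eqref{nls} with values in $\BA_{\omega,\pm}$ and a number $e_\omega>0$ such that
\[
\|Q^\pm_\omega(t)-e^{i\omega t}Q_\omega\|_{H^1}\lesssim e^{-e_\omega t}\qquad(t\ge0).
\]
Backward in time, $Q_\omega^+$ is global and scatters, while $Q_\omega^-$
blows up in finite time.
\end{theorem}

We say that $\psi$ \emph{concentrates} forward if $T^+_{\max}=\infty$ and
\begin{equation}\label{conc}
\lim_{\lambda\to\infty}\ \sup_{t\ge0}\int_{|\psi(t)|>\lambda}|\psi(t)|^6\,dx>0,
\end{equation}
and similarly backward. This implies
$\limsup_{t\to\infty}\|\psi(t)\|_q=\infty$ for every $q>6$. By \emph{the
symmetries} we mean phase rotations, translations in space and time, and
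$\psi(t)\mapsto\overline{\psi(-t)}$.

\begin{theorem}\label{main-class}
Let $\omega\in(0,\omega_c)$ and let $\psi$ solve \eqref{nls} with
$\psi_0\in\BA_\omega$.
\begin{enumerate}
\item[(i)] If $\psi_0\in\BA_{\omega,-}$, then either $\psi=Q_\omega^-$ up to
the symmetries, or in each time direction $\psi$ blows up in finite time or
concentrates. Concentration does not occur if $\psi_0$ is radial or
$|x|\psi_0\in L^2$.
\item[(ii)] If $\psi_0\in\BA_{\omega,0}$, then $\psi=e^{i\omega t}Q_\omega$
up to the symmetries.
\item[(iii)] If $\psi_0\in\BA_{\omega,+}$, then $\psi$ is global. Either it
scatters in both directions, or $\psi=Q_\omega^+$ up to the symmetries.
\end{enumerate}
Moreover, every $H^1$ solution with $\So(\psi_0)<m_\omega$ and $\K(\psi_0)>0$
scatters in both directions.
\end{theorem}

\begin{remark}
(i) For radial data these are the conclusions of \cite{HKW}, now on the whole
range of frequencies where a ground state exists. The preprint \cite{SZ} is needed only
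for nonradial solutions with $\K>0$. In the radial class \cite{KM} replaces it.

(ii) We do not exclude \eqref{conc} for nonradial data of infinite variance.
Finite-time blowup of such data has recently been obtained for single powers with
critical regularity $0<s_c\le1/2$ \cite{Yang,Half}. That range does not include the
quintic power.
\end{remark}

The main work is Theorem \ref{main-gs}. A corrected Pohozaev function gives
$\omega<3\pi^2/64$ for every positive solution. The function $Q^{-2}$ is convex
in $|x|^2$, which yields an inequality between the $L^2$, $L^4$, $L^6$ and
$L^8$ norms of $Q$. This inequality gives nondegeneracy whenever
$\omega<1/2$, and $3\pi^2/64<1/2$. The scheme of proving nondegeneracy for all
positive solutions and then continuing in $\omega$ is also used in
\cite{SoZo}, as are the Pohozaev function and, in dimension five, a
comparison of moments with the Aubin--Talenti function.
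For the dynamics, we replace the radial one-pass theorem used in \cite{HKW} by the modulated
virial argument of \cite{DM,DR}. We combine it with a bound on the exterior
mass in the spirit of \cite{DWZ}; see also \cite{GI}.

Section 2 proves Theorem \ref{main-gs}, and Section 3 contains the virial
estimates. Sections 4 and 5 treat the two signs of $\K$. Theorems
\ref{main-sp} and \ref{main-class} are proved in Sections 6 and 7. A standard
compactness statement is proved in the Appendix.

\medskip\noindent\textbf{Notation.}
We regard $H^1$ as a real Hilbert space, and write $\kappa=\sqrt\omega$,
$\kappa_c=\sqrt3\pi/8$ and $\Lambda=\frac32+x\cdot\nabla$. We also put
\begin{align*}
\I(u)&=\So(u)-\tfrac13\K(u)=\tfrac16\|\nabla u\|_2^2+\omega\M(u)+\tfrac16\|u\|_6^6,\\
\J(u)&=\So(u)-\tfrac12\K(u)=\omega\M(u)+\tfrac18\|u\|_4^4+\tfrac13\|u\|_6^6 .
\end{align*}
If $u\neq0$ and $\K(u)\le0$, then $\K(\lambda^{3/2}u(\lambda\cdot))=0$ for some
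$\lambda\in(0,1]$. Hence
\begin{equation}\label{var}
u\ne0,\quad \K(u)\le0\quad\Longrightarrow\quad \I(u)\ge m_\omega,\quad \J(u)\ge m_\omega .
\end{equation}

\section{The ground state and its linearized operator}
Let $Q\in H^1$ be any positive solution of \eqref{sp}, with $\omega>0$. It is
smooth and, after a translation, radial with $Q'<0$ for $r>0$ \cite{GNN}.
As $r\to\infty$, $re^{\kappa r}Q$ has a positive limit and $-Q'/Q\to\kappa$.
Integrals of functions of $r$ are taken over $(0,\infty)$ with respect to $dr$.

\subsection{Monotone quantities}
Put
\[
\rho=Q^2,\qquad z=1/\rho,\qquad p=-Q'/Q,\qquad Y=r^2\rho,\qquad
\mu_k=\int r^2\rho^k,
\]
\[
j=p^2-\frac pr-\omega+\frac\rho2+\frac{\rho^2}3,\qquad
g=3j+2\omega-\frac\rho2,\qquad \eta=\frac{pz}r=\frac{dz}{d(r^2)} .
\]
The equation reads $\rho'=-2p\rho$, $p'=p^2-2p/r+\rho+\rho^2-\omega$.
Differentiation gives
\begin{gather}
(r^3\rho j)'=Y(\rho/2-2\omega),\qquad (r^3\rho g)'=r^3\rho'(2\omega-\rho),\label{id1}\\
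r\eta'=zg,\qquad rj'=2rpj-g,\qquad (rp)'=r\big(j+\rho/2+2\rho^2/3\big),\label{id2}\\
rj''+(4+2r^2j)j'=p\,\Gamma,\qquad \Gamma:=4r^2j^2-2j-4\omega.\label{id3}
\end{gather}
To check \eqref{id3}, differentiate $rj'=\rho/2-2\omega+(2rp-3)j$ and use
$(rp)'=2p-2rp^2+rg$. Note also that $3j(0)=\rho(0)/2-2\omega$.

\begin{lemma}\label{mono}
We have $\mu_2=4\omega\mu_1$ and $\rho(0)>4\omega$. For $r>0$, the functions
$j$, $g$, $\eta'$, $(rp)'$ and $-j'$ are positive. In particular, $z$ is a
convex function of $r^2$.
\end{lemma}
\begin{proof}
The functions $r^3\rho j$ and $r^3\rho g$ vanish at $0$ and $\infty$. By
\eqref{id1}, their derivatives can change sign only once, from positive to
negative. With \eqref{id2}, this proves everything except $j'<0$.

Since $\Gamma(0)<0$, integrating \eqref{id3} gives $j'<0$ near $0$. Suppose
that $j'$ first vanishes at $r_1>0$. Then $\Gamma(r_1)\ge0$. The function
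$\Gamma/j^2=4r^2-2/j-4\omega/j^2$ has positive derivative wherever
$j'\ge0$. So, by \eqref{id3}, $\Gamma$ and $j'$ are positive just after $r_1$ and
remain positive. This contradicts $j>0=j(\infty)$.
\end{proof}

\subsection{The sharp bound on the frequency}
\begin{proposition}\label{bound}
If a positive solution exists, then $\omega<\omega_c$.
\end{proposition}
\begin{proof}
Define $P>0$ and $\alpha\in(0,\pi/2)$ by $p=P\sin\alpha$ and
$\rho=\sqrt3P\cos\alpha$. Then $s:=\tan\alpha=\sqrt3\,r\eta$ satisfies
$s'=s/r+\sqrt3zg$. Let
\[
k(s)=\frac{\sqrt3}4\,\frac{(1+s^2)\alpha-s}{s^2}
=\frac{\sqrt3}2\sin\alpha\int_0^1\frac{u^2\,du}{\sqrt{1-u^2\sin^2\alpha}}
\le\kappa_c\sin\alpha .
\]
We have
\[
k'(s)=\frac{\sqrt3(s-\alpha)}{2s^3}>0,\qquad 2k+sk'=\frac{\sqrt3}2\alpha,\qquad
\frac12+\frac{2sk}{\sqrt3}=\frac{(1+s^2)\alpha}{2s}.
\]
The function $\Phi=Y(rj-k(s))$ vanishes at $0$ and $\infty$. By \eqref{id1},
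\begin{equation}\label{Phi}
\begin{split}
\frac{\Phi'}Y&=\rho\Big(\frac12+\frac{2sk}{\sqrt3}\Big)-\frac{2k+sk'}r-2\omega-\sqrt3zgk'\\
&<\frac{\sqrt3\,\alpha}{2\sin\alpha}\Big(P-\frac{\sin\alpha}r\Big)-2\omega .
\end{split}
\end{equation}
Suppose that $\kappa\ge\kappa_c$. The definition of $j$ gives
\[
(P+\kappa)\Big(P-\frac{\sin\alpha}r-\kappa\Big)=j-\frac\rho2-\frac{\kappa\sin\alpha}r .
\]
The right side is negative near $r=0$, because $j(0)<\rho(0)/2$. It is also
negative wherever $\Phi\le0$, because there $rj\le\kappa\sin\alpha$. At all
these points, \eqref{Phi} and $\alpha/\sin\alpha\le\pi/2$ give
$\Phi'<2\kappa(\kappa_c-\kappa)Y\le0$. Hence $\Phi$ is strictly decreasing
on $(0,\infty)$, a contradiction.
\end{proof}

\subsection{A moment inequality}
Put $b=\mu_2/\mu_1=4\omega$, $c=\mu_3/\mu_2$ and $d=\mu_4/\mu_3$. By the
Cauchy--Schwarz inequality, $b<c$.

\begin{lemma}\label{moment}
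We have $4c(b+d-2c)\le b(c-b)$.
\end{lemma}
\begin{proof}
\textbf{(Step 1).} We reduce to the truncated bubbles
\[
\rho_*(r)=\frac{T}{1+r^2/\ell^2}\,\mathbf 1_{r<R\ell}
\]
by the classical method of counting sign changes (cf.\ \cite{KS}). For
$\rho_*$, the ratio $\mu_2^2/(\mu_1\mu_3)$ depends only on $R$. It tends to
$1$ as $R\to0$ and to $0$ as $R\to\infty$. So we can choose $R,T,\ell$ such
that $\rho_*$ and $\rho$ have the same $\mu_1,\mu_2,\mu_3$.

Let $X(\zeta)=\sup\{r^2:\rho(r)>1/\zeta\}$, with $\sup\emptyset=0$. Then
\[
\mu_k=\frac k3\int_0^\infty X(\zeta)^{3/2}\zeta^{-k-1}\,d\zeta .
\]
By Lemma \ref{mono}, $X$ is concave where it is positive, and it increases to
$\infty$. The corresponding function for $\rho_*$ is
$X_*=\ell^2\min\{(T\zeta-1)_+,R^2\}$, which is first convex and then constant.
Hence $\{X>X_*\}$ consists of a half-line and at most one other interval. So
there are $0<\zeta_1\le\zeta_2\le\zeta_3$ with
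\[
(X^{3/2}-X_*^{3/2})(\zeta-\zeta_1)(\zeta-\zeta_2)(\zeta-\zeta_3)\,\zeta^{-5}\ge0 .
\]
Upon integration the three matched moments cancel, and we get
$\mu_4(\rho)\le\mu_4(\rho_*)$. It therefore suffices to treat $\rho_*$. By
homogeneity we may take $T=\ell=1$.

\textbf{(Step 2).} Write $R=\tan\alpha$, $\sigma=\cos\alpha$ and
$h=\sin^3\alpha/\mu_2$, where now $\mu_2=\int_0^\alpha\sin^2 u\,du$. Put
$n=h-2\sigma$. Integrating the derivative of $r^3(1+r^2)^{-k}$ over $(0,R)$ gives
$2k\mu_{k+1}=(2k-3)\mu_k+R^3\sigma^{2k}$. Thus
\[
b=\frac\sigma n,\qquad c=\frac{1+\sigma h}4,\qquad d=\frac12+\frac{\sigma^3h}{6c}.
\]
Consequently $\frac{12}\sigma\,[\,b(c-b)-4c(b+d-2c)\,]$ equals
\[
G(n):=6n+6\sigma n^2+16\sigma^2n+3\sigma+8\sigma^3
-\frac{9(1+2\sigma^2)}n-\frac{12\sigma}{n^2},
\]
which is increasing in $n>0$. With $h_0=(25+34\sigma+\sigma^2)/20$ we have
\[
\frac d{d\alpha}\Big(\frac{\sin^3\alpha}{h_0}-\mu_2\Big)
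=\frac{\sin^2\alpha\,(1-\sigma)^2(55-50\sigma-\sigma^2)}{400h_0^2}\ge0 .
\]
So $h\ge h_0$, that is, $n\ge1+\tau$ with $\tau=(1-\sigma)(5-\sigma)/20$.
Using $(1+\tau)^{-1}\le1-\tau+\tau^2$ and $(1+\tau)^{-2}\le1-2\tau+3\tau^2$, we obtain
\begin{align*}
G(n)&\ge-(1-\sigma)(3+6\sigma+8\sigma^2)+(15+36\sigma+34\sigma^2)\tau-(9+30\sigma+18\sigma^2)\tau^2\\
&=\frac{(1-\sigma)^2}{400}\Big[20(15+60\sigma+34\sigma^2)-(5-\sigma)^2(9+30\sigma+18\sigma^2)\Big].
\end{align*}
The bracket is positive, since $(5-\sigma)^2\le25$.
\end{proof}

\subsection{Morse index and nondegeneracy}
Let $L_-=-\Delta+\omega-\rho-\rho^2$ and $V=2\rho(1+2\rho)$, so that
$L_+=L_--V$. Since $Q>0$, we have $L_-\ge0$, with kernel $\R Q$.

\begin{proposition}\label{nondeg}
For every positive solution $Q$, the operator $L_+$ has Morse index one and
its kernel is spanned by the $\partial_{x_j}Q$.
\end{proposition}
\begin{proof}
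On spherical harmonics of degree one, $-Q'>0$ is a zero mode and hence the
lowest mode. Therefore $L_+$ is positive in higher degrees, and only radial functions remain.

The radial problem $L_-f=\nu Vf$ has discrete spectrum, and its first
eigenvalue is $0$. It suffices to show that its second eigenvalue $\nu$
exceeds $1$. Suppose that $0<\nu\le1$, and write the eigenfunction as
$f=\theta Q$ with $\theta(0)>0$. Then $\theta$ changes sign exactly once. It is
bounded, because $V$ decays exponentially and so $f=O(e^{-\kappa r}/r)$. Moreover
$\int YV\theta=0$, and hence
\[
\Psi:=-Y\theta'=\nu\int_0^rYV\theta>0 .
\]

\textbf{(Step 1).} We claim that the positive function $\xi=\theta'/\rho'$
is strictly increasing. A computation gives
\[
L_+(Q^3)=-QVF,\qquad F=\frac{3p^2+\omega+\rho^2}{1+2\rho}=\frac H{z+2},\qquad
H=3(zj+\eta)-\frac32+4\omega z .
\]
Equivalently, $\Psi_1=-Y\rho'$ satisfies $\Psi_1'=YV(\rho-F)$. By
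\eqref{id2}, $dH/dz=6j+4\omega$, so $d^2H/dz^2<0$. Therefore
\[
N:=(z+2)^2\frac{dF}{dz}=(z+2)\frac{dH}{dz}-H
\]
is strictly decreasing. Since $\xi=\Psi/\Psi_1$, we have
\[
w:=\frac{\Psi_1^2\,\xi'}{YV}=\nu\theta\Psi_1-(\rho-F)\Psi .
\]
This function vanishes at $0$ and $\infty$, and
\[
w'=\Psi\big(F'-(1-\nu)\rho'\big)=\frac{\Psi z'}{(z+2)^2}\Big[N+(1-\nu)(1+2\rho)^2\Big].
\]
The bracket is strictly decreasing. Hence $w>0$, which proves the claim.

\textbf{(Step 2).} Pair $f$ with the identity
$L_+(rQ'+Q/2)=Q^3-2\omega Q$. This gives
\begin{equation}\label{neg}
\int Y\theta(\rho-2\omega)=(\nu-1)\int YV\theta\Big(\frac12-rp\Big)
=\frac{\nu-1}\nu\int\Psi\,(rp)'\le0 .
\end{equation}

\textbf{(Step 3).} Let
\[
\Sigma(r)=\int_0^rY(\rho-2\omega-\gamma V),\qquad\gamma=\frac1{4(1+2c)}.
\]
The choice of $\gamma$ makes $\Sigma(\infty)=0$. The expression
$\rho-2\omega-\gamma V$ is a concave quadratic in $\rho$, negative at
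$\rho=0$. So there is $r_1\ge0$ with $\Sigma<0$ on $(0,r_1)$ and $\Sigma>0$ on
$(r_1,\infty)$. By Step 1,
\[
\int Y\theta(\rho-2\omega)=\int\theta\Sigma'=\int\xi|\rho'|\Sigma
>\xi(r_1)\int|\rho'|\Sigma=\xi(r_1)\int\rho\Sigma' .
\]
Lemma \ref{moment} and $b=4\omega$ give
\[
\int\rho\Sigma'=\frac{\mu_2}{2(1+2c)}\big[c-b-2c(b+d-2c)\big]
\ge\frac{\mu_2(c-b)(1-2\omega)}{2(1+2c)} .
\]
This is positive, since $\omega<\omega_c<1/2$ by Proposition \ref{bound}. We have contradicted \eqref{neg}.
\end{proof}

For $h=h_1+ih_2$, let
$B(h,h)=\langle L_+h_1,h_1\rangle+\langle L_-h_2,h_2\rangle$ be the Hessian
of $\So$ at $Q$. It is a compact perturbation of an equivalent inner product
on $H^1$. It has index one and kernel
$\N=\operatorname{span}\{iQ,\partial_{x_j}Q\}$. Consequently, for each $f$ with $B(f,f)<0$,
\begin{equation}\label{coer}
B(h,h)\gtrsim\operatorname{dist}_{H^1}(h,\N)^2\qquad\text{whenever }B(f,h)=0 .
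\end{equation}
We may take $f=\Lambda Q$, because
\begin{equation}\label{LQ}
L_+\Lambda Q=\K'(Q)=-2\omega Q-Q^3-4Q^5,\qquad
B(\Lambda Q,\Lambda Q)=-\tfrac34\|Q\|_4^4-4\|Q\|_6^6 .
\end{equation}

\subsection{Proof of Theorem \ref{main-gs}}
We use the following fact, proved in the Appendix.

\begin{proposition}\label{conv}
Assume $m_\omega<E_W$. If $\limsup\So(u_n)\le m_\omega$, $\K(u_n)\to0$ and
$\liminf\|\nabla u_n\|_2>0$, then after translations a subsequence of $u_n$
converges in $H^1$ to a ground state.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main-gs}]
If $u$ is a ground state, then \eqref{var} applied to $|u|$ gives
$\|\nabla|u|\|_2=\|\nabla u\|_2$. So $|u|$ is a ground state, hence a positive
solution, and $u$ has constant phase. Thus (i) follows from Proposition \ref{bound}.

\textbf{(Step 1).} We derive a priori bounds. Let $a=Q(0)^2$ and
$\eta_0=\eta(0)=(1+a-\omega/a)/3$, so that $\eta_0\ge a/3+1/4$. Convexity of $z$ in $r^2$ gives
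\begin{equation}\label{upper}
\rho\le\frac a{1+a\eta_0r^2}.
\end{equation}
For $0<\eps<1$ put $r_\eps=(2/(\eps\omega\eta_0))^{1/2}$. For $r\ge r_\eps$
we have $\rho+\rho^2\le\eps\omega$, and so $(rQ)''\ge(1-\eps)\omega\,rQ$.
By \eqref{upper} and the maximum principle,
\begin{equation}\label{decay}
rQ\le\eta_0^{-1/2}\exp\big(-\kappa\sqrt{1-\eps}\,(r-r_\eps)_+\big).
\end{equation}
Integrating the square yields
\begin{equation}\label{mu2}
\mu_2=4\omega\mu_1\le\frac\kappa{\eta_0}
\Big(4\sqrt{\frac2{\eps\eta_0}}+\frac2{\sqrt{1-\eps}}\Big).
\end{equation}
The function $U=a^{-1/2}Q(\cdot/\sqrt{a+a^2})$ satisfies
\[
-\Delta U=\frac{U^3+aU^5-(\omega/a)U}{1+a},\qquad 0<U\le U(0)=1 .
\]
If $a\to\infty$ along a sequence of solutions, then $U\to W$ locally
uniformly. By \eqref{upper} and dominated convergence,
\begin{equation}\label{lim}
a\mu_2\to\int r^2W^4=\frac{3\sqrt3\pi}4=6\kappa_c,\qquad\|Q\|_6^6\to3E_W .
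\end{equation}
Comparing with \eqref{mu2} and letting $\eps\to0$, we find
$\liminf\kappa\ge\kappa_c$.

Hence $a$ is bounded when $\omega\le\omega_1<\omega_c$. In that range
$|\Delta U|\le1$ gives $\mu_2\gtrsim\sqrt a$, and then \eqref{mu2} gives
$a\lesssim\omega$.

\textbf{(Step 2).} The function $u=\kappa^{-1}Q(\cdot/\kappa)$ solves
$-\Delta u+u=u^3+\omega u^5$. Let $\mathcal Z$ be the set of pairs
$(\omega,u)\in[0,\omega_c)\times H^2_{\rm rad}$ with $u$ a positive solution of
this equation. Over $\omega=0$ there is exactly one point, and it is radially
nondegenerate \cite{Kwong,Wein}.

For $\omega\le\omega_1$, Lemma \ref{mono} and Step 1 give $2\le u(0)\le C$, and \eqref{decay} gives
uniform exponential decay. So the projection $\mathcal Z\to[0,\omega_c)$ is
proper. It is a local homeomorphism by Proposition \ref{nondeg} and the
implicit function theorem, applied with the nonlinearity $u_+^3+\omega u_+^5$ to
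preserve positivity. It is therefore a covering with one sheet. This gives
existence, uniqueness and $C^1$ dependence of $Q_\omega$, and also (iii).

\textbf{(Step 3).} As $\omega\uparrow\omega_c$ we have $a\to\infty$, since
otherwise a subsequence would converge to a positive solution at
$\omega_c$. By \eqref{lim}, $\M(Q_\omega)\to0$ and
$\So(Q_\omega)=\J(Q_\omega)\to E_W$. Since
$\frac d{d\omega}\So(Q_\omega)=\M(Q_\omega)>0$, we get
$m_\omega\le\So(Q_\omega)<E_W$.

A minimizing sequence for $m_\omega$ is bounded in $H^1$, and $\K=0$ gives
$\|\nabla u_n\|_2^2\lesssim\|\nabla u_n\|_2^3+\|\nabla u_n\|_2^6$. So
Proposition \ref{conv} produces a ground state, and (ii) follows.

Finally, $L_+\partial_\omega Q_\omega=-Q_\omega$ and
$(Q_\omega,\Lambda Q_\omega)_{L^2}=0$. Hence \eqref{coer} yields
\[
-\frac d{d\omega}\M(Q_\omega)=B(\partial_\omega Q_\omega,\partial_\omega Q_\omega)>0 .
\]
By Step 2, $\M(Q_\omega)\sim\omega^{-1/2}$ as $\omega\to0$. This proves (iv).
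\end{proof}

\subsection{The linearized flow}
From now on $\omega\in(0,\omega_c)$ and $Q=Q_\omega$. Let $A$ be the time-one
map on $H^1$ of the system $\partial_th_1=L_-h_2$, $\partial_th_2=-L_+h_1$.
It preserves $B$ and fixes every element of $\N$.

\begin{lemma}\label{split}
There are $e_\omega>0$, a radial function $\Y_-$ and a closed $A$-invariant
subspace $Z$ such that $H^1=\R\Y_-\oplus Z$ and
\[
A\Y_-=e^{-e_\omega}\Y_-,\qquad\|A^{-n}|_Z\|\lesssim n\quad(n\ge1),\qquad
B(\Lambda Q,\Y_-)>0 .
\]
\end{lemma}
\begin{proof}
We find the eigenvalue as in \cite{DM}. On $L^2_{\rm rad}$, the operator
$L_-^{1/2}L_+L_-^{1/2}$ is a relatively compact perturbation of $L_-^2$.
Since $\Lambda Q\perp Q$, the function $\Lambda Q$ is in the range of
$L_-^{1/2}$. By \eqref{LQ}, the operator therefore has a negative eigenvalue $-e_\omega^2$,
with eigenfunction $f$. Put
\[
\Y_1=L_-^{1/2}f,\qquad \Y_2=-e_\omega^{-1}L_+\Y_1,\qquad \Y_\pm=\Y_1\pm i\Y_2 .
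\]
Then $L_-\Y_2=e_\omega\Y_1$ and $A\Y_\pm=e^{\pm e_\omega}\Y_\pm$. Also
$B(\Y_\pm,\Y_\pm)=0$ and $B(\Y_+,\Y_-)=-2\langle L_-\Y_2,\Y_2\rangle<0$.

Let $Z_0=\{h:B(\Y_+,h)=B(\Y_-,h)=0\}$ and $Z=\R\Y_+\oplus Z_0$. For
$h\in Z_0$, \eqref{coer} applied with $\Y_++\Y_-$ gives
$\operatorname{dist}(A^{-n}h,\N)\lesssim\|h\|_{H^1}$. As $A$ fixes $\N$,
we get $\|A^{-n-1}h-A^{-n}h\|_{H^1}\lesssim\|h\|_{H^1}$, which gives the bound on $Z$.
Finally, $B(\Y_-,\Y_-)=0$ and $\Y_-\notin\N$, so \eqref{coer} forces
$B(\Lambda Q,\Y_-)\ne0$. We change the sign of $f$ if necessary.
\end{proof}

\section{Localized virial estimates}
In this section $\psi$ is a nonzero solution with $\So(\psi)\le m_\omega$, and
\[
\delta(t)=|\K(\psi(t))| .
\]
Constants may depend on $\psi$. If $\delta$ vanishes at some time, then $\psi$ is a
standing wave with values in $\Orb$. So the sign of $\K(\psi(t))$ is constant.

\begin{lemma}\label{dist}
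There is $\delta_0>0$ such that, whenever $\delta(t)<\delta_0$, some
$q_t\in\Orb$ satisfies $\|\psi(t)-q_t\|_{H^1}\lesssim\delta(t)$.
\end{lemma}
\begin{proof}
We have $\inf_t\|\nabla\psi(t)\|_2>0$. This follows from $\E(\psi)>0$ if
$\K>0$, and from the Gagliardo--Nirenberg inequality otherwise. So
$\psi(t)$ is close to $\Orb$ when $\delta(t)$ is small, by Proposition
\ref{conv}. Let $q_t$ be a nearest point of $\Orb$ in $H^1$. By symmetry we may assume
$q_t=Q$, and then $h=\psi(t)-Q$ is $H^1$-orthogonal to $\N$. Taylor expansion and \eqref{LQ} give
\[
B(h,h)\le C\|h\|_{H^1}^3,\qquad |B(\Lambda Q,h)|\le\delta(t)+C\|h\|_{H^1}^2 .
\]
By \eqref{coer}, $\|h\|_{H^1}^2\lesssim B(h,h)+CB(\Lambda Q,h)^2$, and the lemma follows.
\end{proof}

Fix a smooth radial $\varphi\ge0$ that equals $|x|^2$ for $|x|\le1$, is
constant for large $|x|$, and satisfies $D^2\varphi\le2I$. For $R\ge1$ put
$y_R(t)=\int R^2\varphi(x/R)|\psi|^2dx$, and let
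$\mathbf p=\operatorname{Im}(\bar\psi\nabla\psi)$. Then
\[
y_R'=2R\int\nabla\varphi(x/R)\cdot\mathbf p\,dx,\qquad y_R''=8\K(\psi)+A_R(\psi).
\]
Here, with the derivatives of $\varphi$ evaluated at $x/R$,
\[
A_R(u)=\int_{|x|\ge R}\Big[4(D^2\varphi-2I)\nabla u\cdot\nabla\bar u
-(\Delta\varphi-6)\big(|u|^4+\tfrac43|u|^6\big)-\frac{\Delta^2\varphi}{R^2}|u|^2\Big]dx .
\]
In particular,
\begin{equation}\label{AR}
A_R(u)\le C\int_{|x|\ge R}\big(R^{-2}|u|^2+|u|^4+|u|^6\big)\,dx .
\end{equation}
Both $A_R$ and $\mathbf p$ vanish on $\Orb$, as one sees by taking $\psi$ to be a
standing wave. Also $|\nabla Q|\lesssim Q\lesssim1$. So for
$\delta(t)<\delta_0$, Lemma \ref{dist} gives, uniformly in $R$,
\begin{equation}\label{near}
\|\mathbf p(t)\|_1\lesssim\delta(t),\qquad
|A_R(\psi(t))|\lesssim\big(\|q_t\|_{L^2(|x|\ge R)}+\delta(t)\big)\delta(t).
\end{equation}

\begin{proposition}\label{expo}
If $T^+_{\max}=\infty$ and $\int_0^\infty\delta\,dt<\infty$, then there are $q\in\Orb$
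and $c>0$ with $\|e^{-i\omega t}\psi(t)-q\|_{H^1}\lesssim e^{-ct}$ for $t\geq0$. In
particular, $\psi_0\in\BA_\omega$.
\end{proposition}
\begin{proof}
Choose $t_n\in[n,n+1]$ with $\delta(t_n)\le\int_n^{n+1}\delta$. Near $\Orb$, the flow is
Lipschitz in the data on bounded time intervals. Hence, for large $n$,
\[
\|e^{-i\omega s}\psi(t_n+s)-\psi(t_n)\|_{H^1}\lesssim\delta(t_n)\qquad(|s|\le2).
\]
Summing over $n$, we find $q\in\Orb$ with
$\|e^{-i\omega t}\psi(t)-q\|_{H^1}\lesssim\int_{t-1}^\infty\delta$ for large $t$.
Now fix $R$ large. For large $t$, \eqref{near} gives $|A_R(\psi)|\le\delta$ and
$|y_R'|\lesssim R\delta\to0$. Since $\K(\psi)$ has constant sign,
\[
7\int_t^\infty\delta\le|y_R'(t)|\lesssim R\,\delta(t).
\]
By Gronwall's inequality, $\int_t^\infty\delta$ decays exponentially.
\end{proof}

The next lemma spares us from tracking the centre of the solution.

\begin{lemma}\label{boot}
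Let $T^+_{\max}=\infty$ and $D(t)=\int_0^t\delta$. Assume one of the following.
\begin{enumerate}
\item[$(+)$] $\K(\psi)>0$, and $\{\psi(t,\cdot+x(t)):t\ge0\}$ is precompact in $H^1$ for some $x(t)$.
\item[$(-)$] $\K(\psi)<0$, and $\psi$ does not concentrate forward.
\end{enumerate}
Then $\delta$ is bounded and $|y_R'|\lesssim R\delta$ for $t\ge0$. Moreover, there is $\eps>0$
such that, for all large $R$,
\[
\pm y_R''(t)\ge\delta(t)\qquad\text{as long as }D(t)\le\eps R .
\]
\end{lemma}
\begin{proof}
In both cases $\psi$ is bounded in $H^1$ for $t\geq 0$. In case $(-)$ this follows from the
conservation laws, because $\|\psi\|_6$ is bounded. So $\delta$ is bounded, and
\eqref{near} gives $\|\mathbf p\|_1\lesssim\delta$ for all $t\ge0$.

Let $0\le\chi\le1$ be smooth, equal to $0$ for $|x|\le1/2$ and to $1$ for
$|x|\ge1$, and put $\chi_R=\chi(\cdot/R)$. Since
$\partial_t|\psi|^2=-2\operatorname{div}\mathbf p$, the condition $D(t)\le\eps R$ implies
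\begin{equation}\label{ext}
\|\chi_R\psi(t)\|_2^2\le\|\chi_R\psi_0\|_2^2+C\eps .
\end{equation}
We have $\|q_t\|_{L^2(|x|\ge R)}\le\|\chi_R\psi(t)\|_2+C\delta(t)$. So by
\eqref{near} there is $\delta_1>0$ such that $|A_R|\le\delta$ whenever
$\delta<\delta_1$, provided $\eps$ and $1/R$ are small.

For the remaining times, it suffices to arrange $\mp A_R\le\delta_1$ by decreasing
$\eps$ and $1/R$ further. In case $(-)$, \eqref{AR} gives
\[
A_R\le C(1+\lambda^4)\|\chi_R\psi\|_2^2+C\int_{|\psi|>\lambda}|\psi|^6dx .
\]
We first choose $\lambda$ large and then use \eqref{ext}. In case $(+)$, the
functions $(\chi_R\psi(t))(\cdot+x(t))$ with $R\ge1$ and $t\ge0$ form a
precompact set in $H^1$. On this set, smallness in $L^2$ implies smallness in
$H^1$. So \eqref{ext} makes $|A_R|$ small.
\end{proof}

\section{Analysis on $\BA_{\omega,-}$}
\begin{proposition}\label{minus}
Let $\psi_0\in\BA_{\omega,-}$ and $T^+_{\max}=\infty$. Suppose that $\psi$
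does not concentrate forward, or that $\psi_0$ is radial, or that
$|x|\psi_0\in L^2$. Then $\int_0^\infty\delta<\infty$. In the last two cases
we also have $T^-_{\max}<\infty$.
\end{proposition}
\begin{proof}
\textbf{(Step 1).} Suppose that $\psi$ does not concentrate, and take $\eps$
from Lemma \ref{boot}. By dominated convergence, $y_R(0)=o(R^2)$ and
$\beta_R:=|y_R'(0)|=o(R)$ as $R\to\infty$. If $D(\infty)=\infty$, then for large $R$ there are
$t_1<t_2$ with $D(t_1)=\beta_R$ and $D(t_2)=\eps R$. We have
\[
y_R(t_1)\le y_R(0)+CR\beta_R=o(R^2).
\]
Since $D'=\delta$ is bounded, Lemma \ref{boot} gives
$y_R'\le-(D-\beta_R)\le-c(D-\beta_R)D'$ on $[t_1,t_2]$. Hence
\[
y_R(t_2)\le o(R^2)-\tfrac c2(\eps R-\beta_R)^2<0
\]
for large $R$, which is impossible.

\textbf{(Step 2).} Let $\psi_0$ be radial. When $\delta(t)$ is small, the
centre of $q_t$ lies in a fixed ball, because $q_t$ is close to a radial function.
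So by \eqref{near} there is $\delta_1>0$ such that $|A_R|\le\delta$ when
$\delta<\delta_1$ and $R$ is large. At all times,
$\|\nabla\psi\|_2^2\le6\I(\psi)=6m_\omega+2\delta$. Then \eqref{AR} and the radial
Sobolev inequality give $A_R\le CR^{-2}(1+\delta)$.

Thus, for large $R$, $y_R''\le-\delta<0$ on the whole lifespan. Since
$y_R\ge0$, we get $y_R'\ge0$, and so $\int_0^\infty\delta\le y_R'(0)$. A
nonnegative function on $\R$ cannot be strictly concave, so
$T^-_{\max}<\infty$. If $|x|\psi_0\in L^2$, the same reasoning applies to
$\|x\psi\|_2^2$, whose second derivative is $-8\delta$.
\end{proof}

\section{Analysis on $\BA_{\omega,+}$}
We write $\|\psi\|_+$ and $\|\psi\|_-$ for the $L^{10}_{t,x}$ norms of $\psi$ on
$[0,T^+_{\max})$ and on $(-T^-_{\max},0]$.

\begin{proposition}\label{plus}
If $\So(\psi_0)\le m_\omega$, $\K(\psi_0)>0$ and $\|\psi\|_+=\infty$, then
$T^+_{\max}=\infty$ and $\int_0^\infty\delta<\infty$. Moreover,
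$\|\psi\|_-<\infty$.
\end{proposition}

\subsection{Compactness}
We rely on two known results.

\begin{theorem}[{\cite[Theorem 1.1]{SZ}}; \cite{KM} for radial data]\label{quintic}
Let $v_0\in\dot H^1(\R^3)$ satisfy
$\frac12\|\nabla v_0\|_2^2-\frac16\|v_0\|_6^6<E_W$ and
$\|\nabla v_0\|_2^2<3E_W$. Then the solution of
$i\partial_tv+\Delta v+|v|^4v=0$ with data $v_0$ is global and belongs to
$L^{10}(\R\times\R^3)$.
\end{theorem}

The second is the profile decomposition of Killip, Oh, Pocovnicu and Visan
\cite[Theorem 7.5]{KOPV}. Along a subsequence, a bounded sequence in $H^1$ can be
written as $f_n=\sum_{j\le J}\phi_n^j+w_n^J$, where
$\limsup_n\|e^{it\Delta}w_n^J\|_{L^{10}_{t,x}}$ tends to $0$ as $J$ exhausts the
profiles. The quantities $\|\nabla\cdot\|_2^2$ and $\|\cdot\|_q^q$, $q=2,4,6$,
decouple asymptotically. Each $\phi^j_n$ is a translate of one of the following:
\begin{itemize}
\item $e^{it_n\Delta}\phi$, with $0\ne\phi\in H^1$ (\emph{unit scale});
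\item $\lambda_n^{-1/2}(e^{it_n\Delta}P_{\ge\lambda_n^\theta}\phi)(\cdot/\lambda_n)$,
with $0\ne\phi\in\dot H^1$, $\lambda_n\to0$ and a fixed $\theta\in(0,1)$ (\emph{small scale}).
\end{itemize}
Here $t_n\equiv0$ or $t_n\to\pm\infty$. The associated \emph{nonlinear
profile} is the solution $v$ with $v(t_n)-e^{it_n\Delta}\phi\to0$. At unit scale it solves
\eqref{nls} in $H^1$, and at small scale it solves the quintic equation in $\dot H^1$.

\begin{lemma}[\cite{KOPV}]\label{super}
If every nonlinear profile is global and belongs to $L^{10}(\R\times\R^3)$,
then for large $n$ the solutions of \eqref{nls} with data $f_n$ are global and uniformly
bounded in $L^{10}(\R\times\R^3)$.
\end{lemma}

This is the perturbative part of \cite{KOPV}: stability (Proposition 6.3),
embedding of quintic solutions (Proposition 8.3), and superposition (proof of
Proposition 9.1). The quintic term is defocusing there. In these arguments its sign serves only
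to provide global bounds for the nonlinear profiles, which we have made a
hypothesis. See \cite[Section 2]{AMZ} for stability and embedding with a
focusing quintic term.

Let $s_*$ be the supremum of those $s\le m_\omega$ for which
$\|\psi\|_++\|\psi\|_-$ is uniformly bounded over all solutions with
$\So(\psi)\le s$ and $\K(\psi)>0$. Such solutions satisfy $\I(\psi)\le s$, so the small data
theory gives $s_*>0$.

\begin{lemma}\label{PS}
Let $\psi_n$ be solutions with $\K(\psi_n(0))>0$, $\limsup\So(\psi_n)\le s_*$,
$\|\psi_n\|_+\to\infty$ and $\liminf\|\psi_n\|_->0$. Then after translations a
subsequence of $\psi_n(0)$ converges in $H^1$.
\end{lemma}
\begin{proof}
We decompose $\psi_n(0)$, and pass to a subsequence along which the norms of all pieces converge. By
Lemma \ref{super} there is at least one profile.

Suppose that $w_n^1\not\to0$ in $H^1$. Since $\I$ decouples and controls the
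$H^1$ norm, each profile and each remainder has $\lim\I<s_*\le m_\omega$. By
\eqref{var}, for large $n$ each of them has $\K\ge0$, and hence $\So\ge\I$.
Decoupling of $\So$ now gives $\lim\So(\phi_n^j)<s_*$ for every $j$. So the
unit-scale nonlinear profiles are global and lie in $L^{10}$.

Whether or not $w_n^1\to0$, every profile therefore satisfies
$\K(\phi_n^j)\ge-o(1)$ and $\So(\phi^j_n)\le m_\omega+o(1)$. At small scale, the
$L^2$ and $L^4$ norms of $\phi_n^j$ tend to zero. The nonlinear profile $v$ then has
quintic energy at most $m_\omega<E_W$, and
$\|\nabla v(t_n)\|_2^2\le3m_\omega+o(1)$. So Theorem \ref{quintic} applies to it.

By Lemma \ref{super}, the only possibility left is that $w_n^1\to0$ and
$\phi_n^1$ has unit scale. If $t_n\to\pm\infty$, the small data theory gives
$\|\psi_n\|_\pm\to0$, which is excluded. Hence $t_n\equiv0$.
\end{proof}

\subsection{Proof of Proposition \ref{plus}}
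\begin{proof}
\textbf{(Step 1).} Assume first that $\So(\psi)\le s_*$. Lemma \ref{PS},
applied to time translates of $\psi$, shows that the forward orbit is
precompact modulo translations. The local existence time is uniform on such
a set. So $T^+_{\max}=\infty$, and case $(+)$ of Lemma \ref{boot} holds.

The momentum $\int\mathbf p\,dx$ is zero. Otherwise a Galilean boost would
strictly decrease $\So$, while preserving $\|\psi\|_+=\infty$ and $\J(\psi_0)<m_\omega$.
The boosted solution would have $\K>0$ by \eqref{var}, contradicting the
definition of $s_*$. We may therefore subtract $\nabla\varphi(x(t)/R)$ in the formula for
$y_R'$. By precompactness,
\[
\sup_{t\ge0}|y_R'(t)|\lesssim R\,\sup_{t\ge0}\int\min\Big\{1,\frac{|x-x(t)|}R\Big\}|\mathbf p|\,dx=o(R).
\]
By Lemma \ref{boot}, $D(t)\le y_R'(t)-y_R'(0)=o(R)$ as long as $D(t)\le\eps R$.
So for large $R$ the function $D$ never reaches $\eps R$, and
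$\int_0^\infty\delta<\infty$.

\textbf{(Step 2).} We claim that $s_*=m_\omega$. If not, there are solutions
with $\K>0$ and $\So\le s_*+1/n$ whose $L^{10}$ norms tend to infinity.
After time translations, $\|\psi_n\|_\pm\to\infty$. Lemma \ref{PS}, stability and
\eqref{var} give a solution with $\So(\psi)\le s_*$, $\K(\psi)>0$ and
$\|\psi\|_+=\infty$. By Step 1 and Proposition \ref{expo},
$\So(\psi)=m_\omega$, a contradiction. So Step 1 covers every solution in the proposition.

\textbf{(Step 3).} Suppose that also $\|\psi\|_-=\infty$. By time reversal and
Proposition \ref{expo}, $e^{-i\omega t}\psi(t)$ converges to points of $\Orb$ as
$t\to\pm\infty$. By \eqref{near}, there is $T$ such that $|A_R|\le\delta$ for
$|t|\ge T$ and all large $R$. On $[-T,T]$, $\delta$ is bounded below and
$A_R\to0$ uniformly as $R\to\infty$. So for large $R$ we have $y_R''>0$ on $\R$, while
$y_R'\to0$ as $t\to\pm\infty$. This is impossible.
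\end{proof}

\section{Construction of special solutions}
For a solution $\psi$, write $h(t)=e^{-i\omega t}\psi(t)-Q$. The nonlinearity
is a polynomial in $\psi$ and $\bar\psi$, so by the local theory the map
$h(0)\mapsto h(1)$ is smooth near $0$ in $H^1$. It has the form $Ah+G(h)$, with
$G(0)=0$ and $G'(0)=0$. We apply the classical Lyapunov--Perron method to it.
Let $\Pi_-$ and $\Pi_Z$ be the projections given by Lemma \ref{split}.

\begin{lemma}\label{curve}
There is a continuous curve $\gamma(a)=a\Y_-+O(a^2)$ in $H^1_{\rm rad}$,
defined for small real $a$, with the following properties.
\begin{enumerate}
\item[(i)] If $h(0)=\gamma(a)$, then $T^+_{\max}=\infty$ and $\|h(t)\|_{H^1}\lesssim e^{-e_\omega t}$ for $t\ge0$.
\item[(ii)] If $\|h(t)\|_{H^1}\lesssim e^{-ct}$ on $[0,\infty)$ for some $c>0$, then
$h(t)=\gamma(a(t))$ for all large $t$, where $a(t)\Y_-=\Pi_-h(t)$.
\end{enumerate}
\end{lemma}
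\begin{proof}
For $e^{-e_\omega}<\vartheta<1$, give sequences in $H^1$ the norm
$\|(h_n)\|_\vartheta=\sup_{n\ge0}\vartheta^{-n}\|h_n\|_{H^1}$. By Lemma
\ref{split}, a sequence of small norm satisfies $h_{n+1}=Ah_n+G(h_n)$ and
$\Pi_-h_0=a\Y_-$ if and only if
\[
h_n=ae^{-e_\omega n}\Y_-+\sum_{0\le k<n}e^{-e_\omega(n-1-k)}\Pi_-G(h_k)
-\sum_{k\ge n}A^{n-1-k}\Pi_ZG(h_k).
\]
For small $a$, the right side is a contraction on a small ball. Its fixed
point is Lipschitz in $a$, and we set $\gamma(a)=h_0$. The iteration preserves
radial symmetry. The norms decrease as $\vartheta$ increases, so by uniqueness the germ of
$\gamma$ at $0$ does not depend on $\vartheta$.

If we take $\vartheta^2<e^{-e_\omega}$, the formula gives
$\|h_n\|_{H^1}\lesssim e^{-e_\omega n}$. Then (i) follows from the local theory. For (ii),
take $\vartheta>e^{-c}$. Then $\|(h(t+n))_n\|_\vartheta\to0$ as $t\to\infty$,
so this sequence is the fixed point for large $t$.
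\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sp}]
Fix a small $a_0>0$, and let $Q_\omega^\pm$ be the solution with data
$Q+\gamma(\pm a_0)$. Lemma \ref{curve}(i) gives the convergence, and the
conservation laws then give $Q_\omega^\pm(0)\in\BA_\omega$. By \eqref{LQ},
\[
\K(Q+\gamma(a))=aB(\Lambda Q,\Y_-)+O(a^2),
\]
so $Q_\omega^\pm(0)\in\BA_{\omega,\pm}$. Since $Q_\omega^-$ is radial and
$\|Q_\omega^+\|_+=\infty$, the backward behavior follows from Propositions
\ref{minus} and \ref{plus}.
\end{proof}

\section{Uniqueness and proof of Theorem \ref{main-class}}
\begin{proposition}\label{unique}
Let $\psi_0\in\BA_{\omega,\pm}$, $T^+_{\max}=\infty$ and
$\int_0^\infty\delta<\infty$. Then $\psi=Q_\omega^\pm$ up to a phase rotation and
translations in space and time.
\end{proposition}
\begin{proof}
By Proposition \ref{expo}, after a phase rotation and a translation $h(t)$
decays exponentially. By Lemma \ref{curve}(ii), $h(t)=\gamma(a(t))$ for large $t$.
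The function $a(t)$ is continuous, tends to $0$, and has the sign of
$\K(\psi)$. So it takes every sufficiently small value of that sign. The same
is true for $Q_\omega^\pm$. Hence
$e^{-i\omega t_1}\psi(t_1)=e^{-i\omega t_2}Q_\omega^\pm(t_2)$ for some $t_1,t_2$, and
uniqueness for the Cauchy problem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-class}]
Part (ii) follows from Theorem \ref{main-gs}(ii).

For (i), suppose that in one time direction $\psi$ is global and does not
concentrate. After time reversal if necessary, Propositions \ref{minus} and
\ref{unique} show that $\psi=Q_\omega^-$ up to the symmetries. For radial data or data of
finite variance, they give this conclusion as soon as $\psi$ is global in one direction.
Since $Q_\omega^-$ does not concentrate, concentration is excluded for such data.

For (iii), if $\|\psi\|_+$ and $\|\psi\|_-$ are finite, then $\psi$ is global and
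scatters in both directions. Otherwise, Propositions \ref{plus} and
\ref{unique} show that $\psi=Q_\omega^+$ up to the symmetries. The last assertion
of the theorem follows from Propositions \ref{plus} and \ref{expo}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{conv}}
We adapt the Brezis--Lieb argument given for radial sequences in
\cite[Appendix A]{HKW}. Since $\limsup\I(u_n)\le m_\omega$, the sequence is bounded in
$H^1$. Suppose that $\|u_n\|_4\to0$. Then
$\|\nabla u_n\|_2^2-\|u_n\|_6^6\to0$. As $\liminf\|\nabla u_n\|_2>0$, the sharp
Sobolev inequality gives $\liminf\|\nabla u_n\|_2^2\ge3E_W$. Hence
$\liminf\I(u_n)\ge E_W>m_\omega$, a contradiction.

By Lions' lemma, after translations a subsequence converges weakly and
almost everywhere to some $u\ne0$. The Brezis--Lieb lemma gives
\[
\limsup\I(u_n-u)\le m_\omega-\I(u)<m_\omega,\qquad\K(u_n-u)\to-\K(u).
\]
By \eqref{var}, $\K(u_n-u)\ge0$ for large $n$, so $\K(u)\le0$. Using
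\eqref{var} again, $\I(u)\ge m_\omega$. Therefore $\I(u_n-u)\to0$. Thus
$u_n\to u$ in $H^1$, and $u$ is a ground state. \qed

\end{document}
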